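\documentclass[a4paper,oneside]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper, total={6in, 9in}]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\newcommand{\OF}{\mathcal{O}_F}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Fq}{\mathbb{F}_{\mathfrak{q}}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\title{Non-liftable Hilbert cusp forms of parallel weight two.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mod $p$ elliptic cusp forms of weight $2$ and level $\Gamma_1(N)$ always lift to characteristic zero. We prove that the corresponding statement for Hilbert cusp forms is false over every totally real field of odd degree $d\geq 3$, and for every prime $p\geq 5$ unramified in that field. The obstruction comes from primes $\fq$ of the level with $p\mid \Nm(\fq)^2-1$. Over cubic fields we bound the dimension of the space of non-liftable forms from below in terms of the number of such primes. In particular this dimension is unbounded.
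\end{abstract}

\maketitle

\section{Introduction}

There are two ways to define a modular form modulo $p$. One can reduce a form with integral Fourier coefficients, or one can take a section of a line bundle on the modular curve in characteristic $p$. By the base change theorem of Katz \cite[\S1.7]{katz}, and its analogue for cusp forms, the definitions agree at level $\Gamma_1(N)$, with $N\geq 5$ prime to $p$, as soon as the weight is at least $2$. This fact underlies many congruences. For instance, an Eisenstein series whose constant terms are all divisible by $p$ reduces to a mod $p$ cusp form, and so it is congruent to a genuine cusp form.

For Hilbert modular forms over a totally real field $F$ of degree $d$, the modular curve is replaced by a variety of dimension $d$, and Riemann--Roch no longer settles the matter. Cusp forms of sufficiently large parallel weight lift, by ampleness. Lan and Suh \cite{lansuh} used a vanishing theorem of Kodaira type to prove that cusp forms of every parallel weight at least $3$ lift, at good primes $p\geq d$.

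This leaves one weight in Katz's range, namely parallel weight $2$, the weight attached to abelian varieties. Here cusp forms are sections of the canonical bundle itself, and Kodaira vanishing says nothing. The question is whether the geometric genus of a Hilbert modular variety can jump at a prime of good reduction. Suh \cite{suh} found such jumps on certain compact Shimura surfaces, starting from \'etale covers of degree $p$. At level $\Gamma_1(N)$ there are no cyclic \'etale covers of degree $p\geq 5$, and as far as we know the question has been open.

In this paper we answer it in the negative. The general result is Theorem \ref{thm:main}, and for prime level it takes the following form.

\begin{thm}\label{thm:intro1}
Let $F$ be a totally real field of odd degree $d\geq 3$, and let $p\geq 5$ be a prime that is unramified in $F$ and satisfies $2p>d$. Then for a set of primes $q\equiv -1 \bmod p$ of positive density, there is a Hilbert cusp form over $\overline{\mathbb{F}}_p$ of parallel weight $2$ and level $\Gamma_1(q)$ that does not lift to a cusp form of the same weight and level in characteristic zero.
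\end{thm}

The condition $2p>d$ can be dropped if the level is allowed to have $(d-1)/2$ prime factors. Over cubic fields we can say more, and the levels are completely explicit.

\begin{thm}\label{thm:intro2}
Let $F$ be a totally real cubic field, let $N\geq 5$, and let $p\geq 5$ be a prime that is unramified in $F$ and does not divide $N$ or the numerator of $\zeta_F(-1)$. Then the space of cusp forms over $\overline{\mathbb{F}}_p$ of parallel weight $2$ and level $\Gamma_1(N)$, modulo those that lift, has dimension at least
\[\#\{\text{prime ideals } \fq\mid N \,:\, p\mid \Nm(\fq)^2-1\}.\]
\end{thm}

For example, let $F=\mathbb{Q}(\zeta_7)^+$, so that $\zeta_F(-1)=-1/21$. The prime $5$ is inert and $31\mid 125^2-1$. Hence there is a non-liftable mod $31$ cusp form of weight $(2,2,2)$ and level $\Gamma_1(5)$. Degree three is the first place where this can happen: over real quadratic fields the same methods show that every such form lifts (Theorem \ref{thm:lowdegree}).

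The number $\Nm(\fq)^2-1$ is the Euler factor that appears in weight $2$ Eisenstein congruences ``of local origin'', in the terminology of \cite{dummiganfretwell}. For its role over $\mathbb{Q}$ see \cite{mazur}, \cite{langwake} and \cite{lpw}. For us it enters as the order of $K_3$ of the residue field. The principle that $K_3$ of a quotient ring contributes to the second homology of a congruence subgroup is known in the stable range, see \cite{calegari}. We make it explicit for $\SL_2$ using \'etale Chern classes, as in \cite{soule}. Our task is then to carry the resulting classes into coherent cohomology in characteristic $p$, and to show that their products do not vanish.

In Section $3$ we compute these classes at the cusps, in terms of cup products of units, and show that the answer can be prescribed by the choice of $\fq$. In Section $4$ we move them to characteristic $p$. In Section $5$ we find that their product imposes a linear relation on the constant terms of all mod $p$ forms of weight $2$. No such relation holds in characteristic zero, and this discrepancy produces the required cusp form.

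\section{Preliminaries}

\subsection{Hilbert modular varieties}
The following notation is used throughout:
\begin{itemize}
\item $F$ is a totally real field of degree $d\geq 2$, with ring of integers $\OF$.
\item $\Fq$ is the residue field of a prime ideal $\fq$, and $\Nm(\fq)$ is its order.
\item $p\geq 5$ is a prime that is unramified in $F$, and $A=\OF[1/p]$.
\item $N\geq 5$ is an integer prime to $p$.
\item $k=\overline{\mathbb{F}}_p$, $W=W(k)$, $K=W[1/p]$ and $I=\Gal(\Kbar/K)$.
\item $\Fp(n)=\mu_p^{\otimes n}$, and $\omega$ is the mod $p$ cyclotomic character.
\end{itemize}
We fix an isomorphism $\Kbar\cong\mathbb{C}$, and use it to identify \'etale cohomology over $\Kbar$ with singular cohomology.

Fix a polarisation module, and let $Y/W$ be the moduli scheme of polarised Hilbert--Blumenthal abelian schemes with $\mu_N$-level structure. Our results hold for every choice of polarisation module. We have $Y(\mathbb{C})=\Gamma\backslash\mathcal{H}^d$, where
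\[\Gamma=\Gamma_1(N)=\left\{\begin{pmatrix}a&b\\c&e\end{pmatrix}\in\SL_2(F)\,:\, a,e\in 1+N\OF,\ b\in\mathfrak{a},\ c\in N\mathfrak{a}^{-1}\right\}\]
for a suitable fractional ideal $\mathfrak{a}$. This is a subgroup of $\Gamma(1)=\SL(L)$, where $L=\OF\oplus\mathfrak{a}^{-1}$, and it contains the principal congruence subgroup $\Gamma(N)$ with index $N^d$. The stabiliser of the cusp $\infty$ is
\[P=\mathfrak{a}\rtimes U,\qquad U=\{u\in\OF^\times \,:\, u\equiv 1 \bmod N\}\cong\mathbb{Z}^{d-1}.\]

Let $X/W$ be a smooth projective toroidal compactification of $Y$ whose boundary $D$ is a relative strict normal crossings divisor. We need the following standard facts, for which see \cite{rapoport}, \cite{dimitrov} and \cite{freitag}.

\begin{itemize}
\item[(H1)] The connected components $D_C$ of $D$ correspond to the cusps $C$. The closed strata of $D$ are split smooth projective toric varieties. If $E$ is an irreducible component of $D_C$, with open torus $E^\circ$, then a punctured tubular neighbourhood of $E^\circ(\mathbb{C})$ is a $K(M_C,1)$. Here $M_C$ is the group of unipotent elements of $\Gamma$ fixing a representative of $C$.
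\item[(H2)] $D_\infty$ is the quotient, by a free action of $U$, of a normal crossings scheme whose dual complex triangulates $\mathbb{R}^{d-1}$. This cover defines a map $\iota$ from $H^i(U,\Fp)$ to the cohomology of each fibre of $D_\infty$. Some neighbourhood $\mathcal{V}$ of $D_\infty(\mathbb{C})$ deformation retracts onto it, and $\mathcal{V}\setminus D$ is a $K(P,1)$. Following $\iota$ by restriction to $\mathcal{V}\setminus D$ gives inflation from $U$ to $P$.
\item[(H3)] By the Kodaira--Spencer isomorphism and the Koecher principle, the modular forms and cusp forms of parallel weight $2$ over a $W$-algebra $R$ are
\[M_2(R)=H^0(X_R,\Omega^d(D)),\qquad S_2(R)=H^0(X_R,\Omega^d).\]
The dualising sheaf $\Omega^d(D)|_D$ of $D$ is trivial, and the restriction of a form to $D_C$ is its constant term at $C$.
\item[(H4)] $H^i(X_K,\cO)=0$ for $0<i<d$.
\end{itemize}

\begin{define}
A form in $S_2(k)$ \emph{lifts} if it lies in the image of $S_2(W)$. We write
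\[\delta(N)=\dim_k S_2(k)-\dim_K S_2(K)\]
for the codimension of the subspace of forms that lift.
\end{define}

By flat base change, nothing is gained by allowing lifts to ramified extensions of $W$.

\begin{lem}\label{lem:boundary}
The map $\iota$ induces isomorphisms
\[H^i(U,\Fp)\cong H^i(D_{\infty,k},\Fp),\qquad H^i(U,\Fp)\otimes k\cong H^i(D_{\infty,k},\cO),\]
and an injection $H^i(U,\Fp)\hookrightarrow H^i(D_{\infty,\Kbar},\Fp)$.
\end{lem}

\begin{proof}
A projective toric variety over $k$ has no higher cohomology with coefficients in $\cO$. By the Artin--Schreier sequence the same is true with coefficients in $\Fp$. In both cases the Mayer--Vietoris spectral sequence therefore identifies the cohomology of $D_{\infty,k}$ with that of its dual complex $\mathbb{R}^{d-1}/U$. The last claim follows from (H2), since $P\to U$ has a section.
\end{proof}

\begin{lem}\label{lem:csp}
We have $H^1(\Gamma,\Fp)=H^1(\Gamma(N),\Fp)=0$.
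\end{lem}

\begin{proof}
By Serre's congruence subgroup theorem \cite{serre}, the profinite completion of either group is the product of its closures at the finite places $v$. If $v\mid N$ then this closure is pro-$l$ for some $l\neq p$. Otherwise it is isomorphic to $\SL_2(\cO_{F,v})$, whose abelianisation has order divisible only by $2$ and $3$.
\end{proof}

\subsection{\'Etale Chern classes}\label{sec:chern}
We recall the equivariant Chern classes of Grothendieck, see \cite[Part II]{soule}. Let $R$ be $A$ or a finite field of characteristic different from $p$. Let $\Delta$ be a group with finite dimensional $\Fp$-cohomology in each degree, acting with determinant $1$ on a projective $R$-module of rank $2$. Pulling back the universal second Chern class gives
\[c_2\in H^4(\Spec R\times B\Delta,\Fp(2))=\bigoplus_{a+b=4}H^a(R,\Fp(2))\otimes H^b(\Delta,\Fp),\]
where $B$ denotes the simplicial classifying space. We call the summands the $(a,b)$-components. They are functorial in $R$ and $\Delta$.

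Suppose that $\Delta$ preserves a direct summand of rank $1$ and acts on it through $\varepsilon:\Delta\to R^\times$. Then $c_2=-c_1^2$, where $c_1$ is the first Chern class of this summand. The $(1,1)$-component of $c_1$ is, up to sign, the composite of $\varepsilon$ with the Kummer map $\kappa:R^\times\to H^1(R,\Fp(1))$.

\section{Chern class formulae at the cusps}

Let $\fq$ be a prime ideal with $\Nm(\fq)\equiv -1\bmod p$. Write $H^*(A,\fq;-)$ for the \'etale cohomology of $\Spec A$ relative to $\Spec\Fq$, and put
\[R_\fq=H^2(A,\fq;\Fp(2)).\]
Since $H^*(\Fq,\Fp(1))=0$, relative and absolute cohomology agree for the coefficients $\Fp(1)$. Cup product of Kummer classes therefore defines a linear map
\[\beta_\fq:\ \textstyle\bigwedge^2\mathcal{E}\longrightarrow R_\fq,\qquad u\wedge v\longmapsto\kappa(u)\cup\kappa(v),\]
where $\mathcal{E}=\OF^\times\otimes\Fp$ has dimension $d-1$. This refines the usual cup product of units (studied for cyclotomic fields in \cite{mccallumsharifi}), and it can be non-zero even when $H^2(A,\Fp(2))=0$.

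\begin{define}
An alternating form $\Omega:\bigwedge^2\mathcal{E}\to\Fp$ is \emph{realised} by $\fq$ if it vanishes on the kernel of $\beta_\fq$.
\end{define}

If $p\nmid\#(\OF/N)^\times$ then $U\otimes\Fp=\mathcal{E}$, and we identify alternating forms on $\mathcal{E}$ with elements of $H^2(U,\Fp)$.

\begin{prop}\label{prop:class}
Suppose that $p\nmid\#(\OF/N)^\times$ and that $\Omega$ is realised by a prime $\fq\mid N$. Then there is a class $y\in H^2(\Gamma,\Fp)$ such that:
\begin{enumerate}
\item $y|_P$ is the inflation of $\Omega$,
\item $y|_{M_C}=0$ for every cusp $C$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathbf{G}=\SL(L\otimes A)$, viewed as a group scheme over $A$. The reduction of $\Gamma$ modulo $\fq$ lies in the upper unipotent subgroup $\mathbf{V}\subset\mathbf{G}_{\Fq}$. Since $\mathbf{V}$ is an affine line and $p$ is invertible in $\Fq$, we have
\[H^i(B\mathbf{V},\Fp(2))=H^i(\Fq,\Fp(2))=0\qquad\text{for } i\geq 2.\]
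Hence the universal class $c_2$ has a unique lift to $H^4(B\mathbf{G},B\mathbf{V};\Fp(2))$. Pull this lift back to the pair $(\Spec A,\Spec\Fq)\times B\Gamma$, and let
\[c\in R_\fq\otimes H^2(\Gamma,\Fp)\]
be its $(2,2)$-component.

We first restrict $c$ to $P$. Let $\mathbf{B}\subset\mathbf{G}$ be the upper triangular subgroup. On $P$ the classifying map factors through $(B\mathbf{B},B\mathbf{V})$. Lifts of classes of degree $4$ to this pair are again unique, and $c_1$ lifts because $H^*(B\mathbf{V},\Fp(1))=0$. So the identity $c_2=-c_1^2$ holds in relative cohomology. The pullback of $c_1$ is inflated from $U$, and has no $(0,2)$-component because $H^0(A,\Fp(1))=0$. Let $u_1,\dots,u_{d-1}$ be a basis of $U$, with dual basis $x_1,\dots,x_{d-1}$ of $H^1(U,\Fp)$. The $(1,1)$-component of $c_1$ is $\pm\sum_i\kappa(u_i)\otimes x_i$. Squaring gives
\begin{equation}\label{eq:cusp}
c|_P=\pm 2\sum_{i<j}\beta_\fq(u_i\wedge u_j)\otimes (x_i\cup x_j).
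\end{equation}

Next we restrict $c$ to $M_C$. This group lies in $\mathbf{V}'(A)$, where $\mathbf{V}'$ is the unipotent radical of a Borel subgroup of $\mathbf{G}$. Its image $\overline{M}$ modulo $\fq$ has order prime to $p$. On $M_C$ the classifying map factors through the pair $(B\mathbf{V}',\Spec\Fq\times B\overline{M})$. By homotopy invariance, all of the cohomology of this pair is pulled back from $(\Spec A,\Spec\Fq)$. Hence $c|_{M_C}=0$.

Since $\Omega$ is realised by $\fq$, there is a linear form $\xi$ on $R_\fq$ with $\pm2\,\xi\circ\beta_\fq=\Omega$, the sign being that of \eqref{eq:cusp}. Take $y=(\xi\otimes 1)(c)$.
\end{proof}

\begin{cor}\label{cor:extend}
Under the same assumptions, there is a class $x\in H^2(X_{\Kbar},\Fp)$ whose restriction to $D_{\infty,\Kbar}$ is $\iota(\Omega)$.
\end{cor}

\begin{proof}
We work over $\mathbb{C}$. Removing the singular locus of $D$, which has codimension $2$, does not change $H^2(X,\Fp)$. We therefore have the Gysin sequence
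\begin{equation}\label{eq:gysin}
H^2(X_{\Kbar},\Fp)\longrightarrow H^2(Y_{\Kbar},\Fp)\longrightarrow\bigoplus_E H^1(E^\circ_{\Kbar},\Fp(-1)).
\end{equation}
By (H1) and Proposition \ref{prop:class}(2) the residues of $y$ vanish, so $y$ extends to a class $x'$ on $X$. By (H2) and Proposition \ref{prop:class}(1) the class $x'|_{\mathcal{V}}-\iota(\Omega)$ vanishes on $\mathcal{V}\setminus D$. It is thus a linear combination of the classes of the components of $D_\infty$. Subtracting the same combination from $x'$ gives $x$.
\end{proof}

It remains to find primes that realise a given form.

\begin{prop}\label{prop:cheb}
Let $\Omega$ be any alternating form on $\mathcal{E}$. There is a set of rational primes $q$ of positive density such that $q\equiv-1\bmod p$, $q$ splits completely in $F$, and $\Omega$ is realised by some $\fq\mid q$.
\end{prop}

\begin{proof}
Let $G$ be the Galois group of the maximal extension of $F$ unramified outside $p\infty$. Its cohomology computes that of $\Spec A$ for our coefficients. Fix a generator of $\mu_p$, a basis $u_1,\dots,u_{d-1}$ of $\mathcal{E}$ and corresponding Kummer cocycles $\kappa_i:G\to\Fp(1)$. For $w=\sum_{i<j}w_{ij}\,u_i\wedge u_j$, call a continuous function $z:G\to\Fp(2)$ a \emph{primitive} of $w$ if $dz=\sum_{i<j} w_{ij}\,\kappa_i\cup\kappa_j$, i.e.\ if
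\begin{equation}\label{eq:primitive}
z(gh)=z(g)+\omega(g)^2z(h)-\omega(g)\sum_{i<j}w_{ij}\,\kappa_i(g)\kappa_j(h).
\end{equation}
As $H^1(G,\Fp(2))$ is finite, there are only finitely many pairs $(w,z)$.

\vspace{0.1in}
\textbf{Claim.} Let $\Nm(\fq)\equiv-1\bmod p$ and let $\sigma\in G$ be a Frobenius element at $\fq$. If $\beta_\fq(w)=0$ then $w$ has a primitive with $z(\sigma^2)=0$.

\vspace{0.1in}
The group $R_\fq$ is computed by the mapping fibre of restriction of cochains along $\widehat{\mathbb{Z}}\to G$, $1\mapsto\sigma$. On $\widehat{\mathbb{Z}}$ we can write $\kappa_i=dt_i$ with $t_i\in\Fp(1)$, and $\beta_\fq(w)$ is represented by the pair
\[\Big(\sum_{i<j} w_{ij}\,\kappa_i\cup\kappa_j,\ \sum_{i<j} w_{ij}\,t_i\,\kappa_j|_{\widehat{\mathbb{Z}}}\Big).\]
The element $\sigma$ acts trivially on $\Fp(2)$, so there are no non-zero $1$-coboundaries on $\widehat{\mathbb{Z}}$. If the class vanishes then some primitive of $w$ therefore restricts to the second entry. But $\kappa_j(\sigma^2)=(1+\omega(\sigma))\kappa_j(\sigma)=0$, which proves the claim.

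\vspace{0.1in}
Now inflate everything to $\Gal(\overline{\mathbb{Q}}/F)$, and let $G_0$ be the normal subgroup on which $\omega$ and all of the $\kappa_i$ are trivial. Equation \eqref{eq:primitive} shows that any primitive $z$ is a homomorphism on $G_0$ and satisfies
\begin{align*}
z(g\tau g^{-1})&=\omega(g)^2z(\tau) &&\text{if }\tau\in G_0,\\
z(ghg^{-1}h^{-1})&=-\sum_{i<j}w_{ij}\big(\kappa_i(g)\kappa_j(h)-\kappa_i(h)\kappa_j(g)\big) &&\text{if }\omega(g)=\omega(h)=1.
\end{align*}

Let $\widetilde{F}$ be the Galois closure of $F/\mathbb{Q}$. An element of $F$ that is a $p$-th power in $\widetilde{F}(\mu_p)$ is a $p$-th power in $\widetilde{F}$. Its $p$-th root in this totally real field is unique, and so lies in $F$. By Kummer theory there are thus elements $g_1,\dots,g_{d-1}$ fixing $\widetilde{F}(\mu_p)$ such that $\kappa_i(g_j)=\delta_{ij}$. Let $\gamma$ be a complex conjugation and set
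\[\tau=\prod_{i<j}(g_ig_jg_i^{-1}g_j^{-1})^{n_{ij}}\in G_0,\qquad \sigma=\gamma\tau,\]
where $n_{ij}\in\mathbb{Z}$ lifts $\Omega(u_i\wedge u_j)$. Then $\sigma$ fixes $\widetilde{F}$ and $\omega(\sigma)=-1$. Moreover, for every pair $(w,z)$,
\begin{equation}\label{eq:sigma}
z(\sigma^2)=z(\gamma\tau\gamma^{-1})+z(\tau)=2z(\tau)=-2\,\Omega(w).
\end{equation}

Choose a finite Galois extension $F'/\mathbb{Q}$ containing $\widetilde{F}(\mu_p)$, such that all of the functions $z$ factor through $\Gal(F'/F)$. By the Chebotarev density theorem, a set of primes $q$ of positive density have Frobenius conjugate to $\sigma$ in $\Gal(F'/\mathbb{Q})$. Such a $q$ splits completely in $F$ and is $-1$ modulo $p$, and some $\fq\mid q$ has $\sigma$ as a Frobenius element in $\Gal(F'/F)$. By the claim and \eqref{eq:sigma}, $\beta_\fq(w)=0$ implies $\Omega(w)=0$.
\end{proof}

\section{Cohomology in characteristic $p$}

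\subsection{The comparison theorem}
We use the following results of Fontaine--Laffaille \cite{fontainelaffaille}, Fontaine--Messing \cite{fontainemessing} and Kato \cite{kato}. There is an exact, fully faithful functor $T$ from Fontaine--Laffaille modules over $k$ with weights in $[0,p-2]$ to $\Fp$-representations of $I$. It preserves dimensions, takes simple objects to irreducible representations, and takes the unit object to the trivial representation. For $i\leq p-2$, the space $H^i_{\mathrm{dR}}(X_k)$ is such a module for its Hodge filtration, with $\mathrm{gr}^0=H^i(X_k,\cO)$ and with $\varphi_0$ equal to Frobenius, and
\[T(H^i_{\mathrm{dR}}(X_k))\cong H^i(X_{\Kbar},\Fp).\]
This isomorphism is built from maps of complexes on the \'etale site of $X_k$. It is therefore compatible with the natural maps from $H^i(X_k,\Fp)$ to the two sides. On the right this natural map is specialisation,
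\[\mathrm{sp}:H^i(X_k,\Fp)=H^i(X,\Fp)\longrightarrow H^i(X_{\Kbar},\Fp).\]
We only need $i\leq 2$, so $p\geq 5$ suffices whatever the value of $d$.

\begin{lem}\label{lem:FL}
\begin{enumerate}
\item $H^1(X_k,\cO)=0$.
\item In degree $2$ the map $\mathrm{sp}$ is injective, and its cokernel has no trivial Jordan--H\"older constituent as a representation of $I$.
\item $\dim_{\Fp} H^2(X_k,\Fp)\leq\dim_k H^2(X_k,\cO)$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $H^1(X_{\Kbar},\Fp)$ embeds in $H^1(\Gamma,\Fp)$, which vanishes by Lemma \ref{lem:csp}. Hence $H^1_{\mathrm{dR}}(X_k)=0$, giving (1).

By the Artin--Schreier sequence, $H^2(X_k,\Fp)\otimes k$ is the largest subspace of $H^2(X_k,\cO)$ on which Frobenius is bijective. This gives (3).

For (2), let $\mathcal{M}=H^2_{\mathrm{dR}}(X_k)$ and let $\mathcal{M}_0$ be the largest subspace on which $\varphi_0$ is bijective. As $\varphi_0$ kills $\mathrm{Fil}^1\mathcal{M}$, the previous paragraph shows that $\mathcal{M}_0=H^2(X_k,\Fp)\otimes k$. This is a subobject of $\mathcal{M}$ and a sum of unit objects, and $\mathrm{sp}$ identifies $H^2(X_k,\Fp)$ with $T(\mathcal{M}_0)$. On $\mathcal{M}/\mathcal{M}_0$ the map $\varphi_0$ is nilpotent, so no constituent is the unit object. Thus no constituent of $T(\mathcal{M}/\mathcal{M}_0)$ is trivial.
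\end{proof}

\subsection{Coherent classes with prescribed boundary}

\begin{prop}\label{prop:coherent}
Suppose that $p\nmid\#(\OF/N)^\times$ and that $\Omega$ is realised by a prime $\fq\mid N$. Then there is a class $\eta\in H^2(X_k,\cO)$ whose restriction to $D_{\infty,k}$ corresponds to $\Omega$ under Lemma \ref{lem:boundary}.
\end{prop}

\begin{proof}
Let $V\subseteq H^2(X_{\Kbar},\Fp)$ consist of the classes whose restriction to $D_{\infty,\Kbar}$ lies in the image of $\iota$. The cover in (H2) is defined over $W$, so $I$ acts trivially on this image. By Lemma \ref{lem:boundary}, restriction gives an $I$-equivariant map
\[\rho:V\longrightarrow H^2(U,\Fp),\]
and $V$ contains $V_0=\mathrm{sp}(H^2(X_k,\Fp))$. Now $\rho(V)/\rho(V_0)$ is a quotient of $V/V_0$ with trivial action, and so is zero by Lemma \ref{lem:FL}(2). Corollary \ref{cor:extend} says that $\Omega\in\rho(V)$. Hence some class in $H^2(X_k,\Fp)$ restricts to $\iota(\Omega)$ on $D_{\infty,k}$, and we take $\eta$ to be its image under $\Fp\to\cO$.
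\end{proof}

\section{Non-liftable forms of local origin}

\subsection{Fields of odd degree}
We can now prove our main result. Theorem \ref{thm:intro1} is the case in which $p>m$ and $N$ is prime, since then $\#(\OF/N)^\times=(N-1)^d$ is prime to $p$.

\begin{thm}\label{thm:main}
Let $F$ be a totally real field of degree $d\geq 3$, put $m=\lfloor (d-1)/2\rfloor$, and let $p\geq 5$ be unramified in $F$. There are sets of primes $\mathcal{Q}_1,\dots,\mathcal{Q}_m$ of positive density, consisting of primes $q\equiv -1\bmod p$ that split completely in $F$, with the following property. Suppose that $N$ is divisible by a prime from each $\mathcal{Q}_i$ and that $p\nmid N\cdot\#(\OF/N)^\times$. Then:
\begin{enumerate}
\item $H^{2j}(X_k,\cO)\neq 0$ for $1\leq j\leq m$,
\item if $d$ is odd, a form in $M_2(k)$ whose constant terms vanish at all cusps other than $\infty$ is a cusp form,
\item if $d$ is odd, some form in $S_2(k)$ does not lift.
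\end{enumerate}
If $p>m$ then the sets $\mathcal{Q}_i$ can be taken to be equal.
\end{thm}

\begin{proof}
Let $x_1,\dots,x_{d-1}$ be a basis of the dual of $\mathcal{E}$. If $p\leq m$ then set $\Omega_i=x_{2i-1}\wedge x_{2i}$. If $p>m$ then set every $\Omega_i$ equal to $\sum_{j=1}^m x_{2j-1}\wedge x_{2j}$. In either case
\[\Omega_1\wedge\dots\wedge\Omega_m\neq 0.\]
Let $\mathcal{Q}_i$ be the set that Proposition \ref{prop:cheb} attaches to $\Omega_i$. For $N$ as in the statement, Proposition \ref{prop:coherent} gives classes $\eta_i\in H^2(X_k,\cO)$ that restrict to $\Omega_i$. The ring $H^*(U,\Fp)$ is the exterior algebra on the $x_i$. By Lemma \ref{lem:boundary}, the product
\[\eta=\eta_1\cup\dots\cup\eta_m\in H^{2m}(X_k,\cO)\]
therefore has non-zero restriction to $D_{\infty,k}$. In particular each partial product is non-zero, which proves (1).

Assume from now on that $d=2m+1$. Over $R=k$ or $R=K$, consider the exact sequence
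\begin{equation}\label{eq:residue}
0\longrightarrow S_2(R)\longrightarrow M_2(R)\longrightarrow\bigoplus_C H^0(D_{C,R},\Omega^d(D)|_D)\overset{\partial}{\longrightarrow} H^1(X_R,\Omega^d).
\end{equation}
Each summand is a line, and the map into the sum records constant terms. Under Serre duality $\partial$ is, up to sign, the transpose of the restriction map
\[H^{d-1}(X_R,\cO)\longrightarrow\bigoplus_C H^{d-1}(D_{C,R},\cO).\]
For $R=k$, the class $\eta$ shows that $\partial$ is injective on the summand belonging to $\infty$. This proves (2).

For $R=K$ we have $\partial=0$ by (H4). So there is a form over $K$, for instance an Eisenstein series, whose only non-zero constant term is at $\infty$. After clearing denominators, we may choose $f\in M_2(W)$ with constant term $p^a$ at $\infty$ and $0$ at every other cusp, with $a\geq 0$ as small as possible. By (2) we have $a\geq 1$, so the reduction $\overline{f}$ is a cusp form.

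Suppose that $\overline{f}$ is the reduction of some $g\in S_2(W)$. As $X$ is flat over $W$, the form $(f-g)/p$ lies in $M_2(W)$. It has constant term $p^{a-1}$ at $\infty$ and $0$ elsewhere, contradicting the choice of $a$. Hence $\overline{f}$ does not lift, which proves (3).
\end{proof}

\noindent\textbf{Remark:} By (H4) and Serre duality, part (1) says that $H^{d-2j}(X_k,\Omega^d)\neq 0$ although $H^{d-2j}(X_K,\Omega^d)=0$. So the coherent cohomology in weight $2$ has $p$-torsion over every totally real field of degree at least $3$, whether the degree is odd or even.

\subsection{Quadratic and cubic fields}
Put
\[s=\#\{\fq\mid N\,:\, p\mid \Nm(\fq)^2-1\},\qquad r=\dim_{\Fp}H^1(A,\Fp(2)).\]
Since $F$ is totally real and $H^0(A,\Fp(2))=0$, the global Euler characteristic formula gives $r=\dim H^2(A,\Fp(2))$. By Tate \cite{tate} this is the $p$-rank of $K_2(\OF)$. The odd part of the Birch--Tate conjecture, proved by Wiles \cite{wiles}, then shows that $r=0$ if and only if $p$ does not divide the numerator of $\zeta_F(-1)$. The next result therefore contains Theorem \ref{thm:intro2}.

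\begin{thm}\label{thm:lowdegree}
Let $p\geq 5$ be unramified in $F$ and let $N\geq 5$ be prime to $p$.
\begin{enumerate}
\item If $d=2$ then $\delta(N)=0$.
\item If $d=3$ then $\delta(N)=\dim_k H^2(X_k,\cO)\geq s-r$.
\end{enumerate}
In particular, for each cubic field $F$ and each such $p$, the number $\delta(N)$ is unbounded.
\end{thm}

\begin{proof}
The Euler characteristic of $\cO$ is the same on $X_k$ and $X_K$, and $S_2$ is dual to $H^d(\cO)$. Together with (H4) and Lemma \ref{lem:FL}(1), this proves (1) and the equality in (2). We prove the inequality in three steps. Let $Q=\Gamma(1)/\Gamma(N)\cong\SL_2(\OF/N)$.

\vspace{0.1in}
\textbf{Step 1: local classes.} Let $\fq$ be one of the $s$ primes. Then $H^1(\Fq,\Fp(2))$ is a line, and we claim that the $(1,3)$-component of $c_2$ gives a surjection
\[H_3(\SL_2(\Fq),\Fp)\longrightarrow H^1(\Fq,\Fp(2)).\]
The field $\mathbb{F}'=\Fq(\mu_p)$ has degree at most $2$ over $\Fq$. A Sylow $p$-subgroup $\Delta$ of $\SL_2(\Fq)$ is diagonalisable over $\mathbb{F}'$, and an eigenvalue $\varepsilon$ identifies it with the Sylow $p$-subgroup of $\mathbb{F}'^\times$. By functoriality it suffices to check that the $(1,3)$-component of $c_2=-c_1^2$ is non-zero for $(\mathbb{F}',\Delta)$.

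The $(1,1)$-component of $c_1$ is non-zero by Kummer theory. Its $(0,2)$-component is the obstruction to extracting a $p$-th root of $\varepsilon$ over $\overline{\mathbb{F}}{}'$, which is also non-zero. The product $H^1(\Delta,\Fp)\otimes H^2(\Delta,\Fp)\to H^3(\Delta,\Fp)$ is an isomorphism because $\Delta$ is cyclic. The claim follows.

\vspace{0.1in}
\textbf{Step 2: most of them die globally.} The map $Q\to\prod_{\fq\mid N}\SL_2(\Fq)$ is surjective, with kernel of order prime to $p$. Step 1 therefore gives a surjection
\[H_3(Q,\Fp)\longrightarrow\bigoplus_{\fq\mid N}H^1(\Fq,\Fp(2))\cong\Fp^s.\]
By functoriality of $c_2$, its composite with $H_3(\Gamma(1),\Fp)\to H_3(Q,\Fp)$ factors through $H^1(A,\Fp(2))$, which has dimension $r$. Dually,
\[\mathcal{K}=\ker\big(H^3(Q,\Fp)\longrightarrow H^3(\Gamma(1),\Fp)\big)\]
has dimension at least $s-r$.

\vspace{0.1in}
\textbf{Step 3: transgression.} The field $K$ contains $\mu_N$. The moduli space $Y(N)_K$, with full level $N$ structure and fixed Weil pairing, is thus a torsor under the constant group $Q$ over the moduli stack of level one. The geometric cohomology of this stack is that of $\Gamma(1)$. By Lemma \ref{lem:csp}, the Hochschild--Serre spectral sequence gives an $I$-equivariant surjection
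\[d_3:H^2(Y(N)_{\Kbar},\Fp)^Q\longrightarrow\mathcal{K},\]
where $I$ acts trivially on $\mathcal{K}$. As $[\Gamma:\Gamma(N)]$ is prime to $p$, the source is a subrepresentation of $H^2(Y_{\Kbar},\Fp)$. So the latter has at least $s-r$ trivial constituents.

By (H1), the last term of \eqref{eq:gysin} is a sum of copies of $\Fp(-2)$. This character of $I$ is non-trivial because $p\geq 5$. Hence $H^2(X_{\Kbar},\Fp)$ also has at least $s-r$ trivial constituents. Parts (2) and (3) of Lemma \ref{lem:FL} now give $\dim_k H^2(X_k,\cO)\geq s-r$.
\end{proof}

\noindent\textbf{Remark:} Two questions are not settled here. First, when $d\geq 4$ is even the torus $\mathbb{R}^{d-1}/U$ has odd dimension, so products of our classes cannot reach its top cohomology. We do not decide whether all weight $2$ cusp forms lift in that case. Second, Theorem \ref{thm:lowdegree} gives only a lower bound. It would be good to know whether, over a cubic field, $\delta(N)$ vanishes for every unramified $p\geq 5$ prime to $N$ at which $\zeta_F(-1)\prod_{\fq\mid N}(\Nm(\fq)^2-1)$ is a unit.

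\end{document}
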